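\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{A short proof of well-posedness for a locally perturbed open periodic waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furuya proved that the source problem for a locally perturbed open periodic waveguide in the half plane is uniquely solvable under the radiation condition of Kirsch and Lechleiter, provided that there is no bound state. We give a short proof of this theorem. It rests on two facts: the radiating solutions of the homogeneous problem are closed under complex conjugation, and a real-valued solution transports no energy. No decay estimate for the radiating part of the field is needed. By a separate argument we show that the hypothesis on bound states is automatically satisfied.
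\end{abstract}

\section{Introduction}
Fix a wave number $k>0$ and a height $h>0$, and write $\R^2_+:=\R\times(0,\infty)$, $W:=\R\times(0,h)$ and $\Gamma_a:=\R\times\{a\}$. The waveguide is described by a real index $n\in L^\infty(\R^2_+)$ that has period $2\pi$ in $x_1$, is bounded below by a positive constant, and equals $1$ above $\Gamma_h$. The perturbation is a real function $q\in L^\infty(\R^2_+)$ whose support $Q$ is a compact subset of $W$. Let $\mathcal D$ be the space of $L^2$ functions with compact support in $W$. Given $f\in\mathcal D$, we look for a weak solution $u\in H^1_{loc}(\R^2_+)$ of
\begin{equation}
\Delta u+k^2(1+q)nu=f\ \text{ in }\R^2_+,\qquad u=0\ \text{ on }\Gamma_0. \label{P}
\end{equation}
Here $H^1_{loc}$ means $H^1$ on every bounded open subset. The scattering of an incident field $u^i$ by the perturbation is the case $f=-k^2qnu^i$.

Furuya \cite{F} studied this problem under the following hypothesis, which excludes bound states.

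\begin{ass}\label{nobound}
For $f=0$, the only solution of \eqref{P} in $H^1(\R^2_+)$ is zero.
\end{ass}

Our purpose is to give a simple proof of his main result, which he states for $\operatorname{supp}f=Q$.

\begin{thm}\label{main}
Suppose that Assumptions \ref{nobound} and \ref{cutoff} hold and that $k$ is regular (Definition \ref{regular}). Then for each $f\in\mathcal D$, problem \eqref{P} has exactly one solution $u\in H^1_{loc}(\R^2_+)$ satisfying the radiation condition of Definition \ref{rc}.
\end{thm}

The radiation condition splits $u$ into a part $u^{(1)}$ that is square integrable along the waveguide and a part $u^{(2)}$ made of outgoing guided modes. The difficulty in Theorem \ref{main} is uniqueness. In \cite{F} it is obtained from an energy balance on growing rectangles, whose boundary terms are controlled by integral representations and a long chain of estimates. The later proofs of Kirsch \cite{K}, for a layer in the full plane, and of Hu and Kirsch \cite{HK}, for impenetrable boundaries, also combine an energy balance with decay estimates for $u^{(1)}$. The simplified argument in \cite{HK} uses a Sommerfeld condition, which is derived from the asymptotics $u^{(1)}=O(|x_1|^{-3/2})$.

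We avoid the energy balance on large domains by showing first that a radiating solution of the homogeneous problem may be taken real. For a real solution the guided modes and the upward plane waves vanish separately, each by a computation of a few lines. As in \cite{F}, we start from the theory of the unperturbed waveguide due to Kirsch and Lechleiter \cite{KL}. No result proved in \cite{F,HK,K} is used.

Several of the ingredients are known. The reduction to real solutions adapts a classical device of stationary scattering theory, the positivity of the imaginary part of the resolvent (compare \cite{A}). The formula for the flux of a sum of guided modes appears in \cite{KL,K,HK}. The idea of bounding the Fourier transform near $\pm k$ in Section 4 and the Fredholm argument in Section 5 come from \cite{F}.

We also prove a complement, which is not needed for Theorem \ref{main}.

\begin{thm}\label{extra}
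Assumption \ref{cutoff} implies Assumption \ref{nobound}. Hence Assumption \ref{nobound} can be deleted from Theorem \ref{main}.
\end{thm}

For waveguides that are uniform in $x_1$, bound states have been excluded by analytic continuation in a spectral variable \cite{W,BDHC,H}, and we follow that idea. For periodic waveguides their absence is a hypothesis in \cite{F,K}, and to our knowledge Theorem \ref{extra} is new.

The plan is as follows. Section 2 collects the definitions and the results of \cite{KL}. Sections 3 and 4 prove uniqueness, treating $u^{(2)}$ and then $u^{(1)}$. Section 5 proves existence, and Section 6 proves Theorem \ref{extra}.

\section{A radiation condition}
This section concerns the unperturbed problem
\begin{equation}
\Delta u+k^2nu=g\ \text{ in }\R^2_+,\qquad u=0\ \text{ on }\Gamma_0, \label{U}
\end{equation}
and contains nothing new. Put $\beta(\xi):=\sqrt{k^2-\xi^2}$ for $|\xi|\le k$ and $\beta(\xi):=i\sqrt{\xi^2-k^2}$ for $|\xi|>k$. Let $C_R:=(0,2\pi)\times(0,R)$ for $0<R\le\infty$. Let $H$ be the space of functions in $H^1(C_h)$ that are $2\pi$-periodic in $x_1$ and vanish for $x_2=0$. For $v\in H$ we set $v_m:=\frac1{2\pi}\int_0^{2\pi}v(x_1,h)e^{-imx_1}dx_1$. By the trace theorem,
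\[
\langle v,w\rangle:=\int_{C_h}\nabla v\cdot\nabla\overline w\,dx+2\pi\sum_{m\in\Z}\sqrt{1+m^2}\,v_m\overline{w_m}
\]
is an equivalent inner product on $H$. For $\alpha\in\R$ we define the operator $K_\alpha$ on $H$ by
\begin{equation}
\begin{split}
\langle (I-K_\alpha)v,w\rangle={}&\int_{C_h}\bigl[\nabla v\cdot\nabla\overline w-2i\alpha\,\partial_1v\,\overline w+(\alpha^2-k^2n)v\overline w\bigr]dx\\
&-2\pi i\sum_{m\in\Z}\beta(\alpha+m)\,v_m\overline{w_m}.
\end{split}\label{K}
\end{equation}
It is compact, because $i\beta(\alpha+m)+\sqrt{1+m^2}$ is bounded in $m$, and $H$ maps compactly into $L^2(C_h)$ and, by the trace, into $L^2(0,2\pi)$. It is norm continuous in $\alpha$, because $\beta$ is uniformly continuous on $\R$.

A function $v$ lies in the kernel of $I-K_\alpha$ exactly when $\phi=e^{i\alpha x_1}v$, continued to $x_2>h$ by the Rayleigh expansion
\[
\phi(x)=\sum_{m\in\Z}v_me^{i(\alpha+m)x_1+i\beta(\alpha+m)(x_2-h)},
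\]
solves \eqref{U} with $g=0$. Such a $\phi$ is called a \emph{mode}. It satisfies $\phi(x_1+2\pi,x_2)=e^{2\pi i\alpha}\phi(x)$. The number $\alpha$ is \emph{exceptional} if it has a nonzero mode. This property depends only on $\alpha$ modulo $1$.

\begin{ass}\label{cutoff}
The numbers $k$ and $-k$ are not exceptional.
\end{ass}

\begin{lem}[\cite{KL}]\label{modes}
Under Assumption \ref{cutoff}, the interval $(-1/2,1/2]$ contains only finitely many exceptional values $\alpha_j$, $j\in J$. The space $X_j$ of modes belonging to $\alpha_j$ is finite dimensional. Each $\phi\in X_j$ satisfies $|\phi|+|\nabla\phi|\le Ce^{-\delta x_2}$ for some $C,\delta>0$.
\end{lem}

Choose a basis $\{\phi_{l,j}\}_l$ of $X_j$ and real numbers $d_{l,j}$ such that
\begin{equation}
-i\int_{C_\infty}\partial_1\phi_{l,j}\,\overline{\phi_{l',j}}\,dx=d_{l,j}\delta_{l,l'},\qquad
k\int_{C_\infty}n\,\phi_{l,j}\overline{\phi_{l',j}}\,dx=\delta_{l,l'}. \label{basis}
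\end{equation}
(In \cite{F} these relations are written for the periodic factors $e^{-i\alpha_jx_1}\phi_{l,j}$. The radiation condition involves the modes themselves; see also \cite[Sections 2 and 3]{KZ}.)

\begin{dfn}\label{regular}
The wave number $k$ is \emph{regular} if none of the $d_{l,j}$ is zero.
\end{dfn}

\begin{dfn}\label{rc}
Let $\psi^\pm(x_1):=\frac12\pm\frac1\pi\int_0^{x_1/2}\frac{\sin t}{t}\,dt$ and $\Phi_k(x,y):=\frac i4H_0^{(1)}(k|x-y|)$. A function $u\in H^1_{loc}(\R^2_+)$ satisfies the \emph{radiation condition}, or is \emph{radiating}, if it has the following two properties.
\begin{itemize}
\item[(a)] The trace $u(\cdot,h)$ is bounded, and
\begin{equation}
u(x)=2\int_{\Gamma_h}u(y)\frac{\partial\Phi_k(x,y)}{\partial y_2}\,ds(y)\quad\text{for }x_2>h. \label{uprc}
\end{equation}
\item[(b)] We have $u=u^{(1)}+u^{(2)}$, where $u^{(1)}\in H^1(\R\times(0,R))$ for every $R>0$ and, with constants $a_{l,j}\in\mathbb C$,
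\[
u^{(2)}=\psi^+u^++\psi^-u^-,\qquad u^\pm=\sum_{j\in J}\ \sum_{l:\,\pm d_{l,j}>0}a_{l,j}\phi_{l,j}.
\]
\end{itemize}
\end{dfn}

The radiating functions form a vector space. The next theorem is the unperturbed result on which both \cite{F} and the present paper are built.

\begin{thm}[{\cite[Theorems 2.2, 6.6 and 6.8]{KL}}]\label{lap}
Suppose that Assumption \ref{cutoff} holds and $k$ is regular, and let $g\in\mathcal D$. Then \eqref{U} has exactly one radiating solution $Sg$. For $\epsilon>0$, problem \eqref{U} with $k+i\epsilon$ in place of $k$ has exactly one solution $S_\epsilon g\in H^1_0(\R^2_+)$, and $S_\epsilon g\to Sg$ in $H^1_{loc}(\R^2_+)$ as $\epsilon\to0$.
\end{thm}

\section{Uniqueness of $u^{(2)}$}
Throughout Sections 3--5, Assumption \ref{cutoff} holds and $k$ is regular. Let $\mathcal N$ be the space of radiating solutions of \eqref{P} with $f=0$. We show that $\mathcal N$ is spanned by real functions, and that these contain no guided modes.

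\begin{lem}\label{conj}
If $u\in\mathcal N$, then $\overline u\in\mathcal N$.
\end{lem}

\begin{proof}
Let $f,g\in\mathcal D$. Testing the equations for $S_\epsilon f$ and $S_\epsilon g$ against each other, without and with complex conjugation, gives
\[
\int f\,S_\epsilon g\,dx=\int g\,S_\epsilon f\,dx,\qquad
\int\bigl(f\,\overline{S_\epsilon g}-\overline g\,S_\epsilon f\bigr)dx=4ik\epsilon\int n\,S_\epsilon f\,\overline{S_\epsilon g}\,dx,
\]
where all integrals are over $\R^2_+$. Let $\epsilon\to0$. The first identity becomes $\int fSg\,dx=\int gSf\,dx$. The second then shows that
\[
B(f,g):=\frac1{2i}\int f\,\bigl(\overline{Sg}-S\overline g\bigr)dx=\lim_{\epsilon\to0}2k\epsilon\int n\,S_\epsilon f\,\overline{S_\epsilon g}\,dx
\]
is a positive semidefinite Hermitian form on $\mathcal D$, with $B(g,g)=\im\int g\,\overline{Sg}\,dx$.

Now take $g:=-k^2qnu\in\mathcal D$. Then $u=Sg$ by Theorem \ref{lap}, and therefore
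\[
B(g,g)=-k^2\im\int qn|u|^2dx=0.
\]
By the Cauchy--Schwarz inequality, $B(f,g)=0$ for all $f\in\mathcal D$. Thus $w:=\overline u-S\overline g$ vanishes in $W$. Since $n=1$ outside $W$, we get $\Delta w+k^2w=\Delta w+k^2nw=0$ in $\R^2_+$. So $w$ is real analytic, and hence zero. This shows that $\overline u=S\overline g$ is radiating. It solves \eqref{P} with $f=0$ because the coefficients are real.
\end{proof}

\begin{lem}\label{noguided}
If $u$ is radiating and real valued, then $u^{(2)}=0$.
\end{lem}

\begin{proof}
Write $u^+=\sum_jw_j$ with $w_j:=\sum_{l:\,d_{l,j}>0}a_{l,j}\phi_{l,j}$. Fix $R>0$, and let $\Omega_N:=(0,2\pi N)\times(0,R)$ for $N\in\mathbb N$. The function $\psi^-=1-\psi^+$ and its derivative are $O(1/x_1)$ as $x_1\to+\infty$. Hence the norm of $u-u^+$ in $H^1(\Omega_N)$ is bounded in $N$, while that of $u^+$ is $O(\sqrt N)$. As $u$ is real,
\begin{align*}
0&=\im\int_{\Omega_N}\overline u\,\partial_1u\,dx=\im\int_{\Omega_N}\overline{u^+}\,\partial_1u^+dx+O(\sqrt N)\\
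&=\im\sum_{j,j'\in J}\Bigl(\sum_{m=0}^{N-1}e^{2\pi im(\alpha_j-\alpha_{j'})}\Bigr)\int_{C_R}\overline{w_{j'}}\,\partial_1w_j\,dx+O(\sqrt N).
\end{align*}
The geometric sum equals $N$ if $j=j'$ and is bounded otherwise. Divide by $N$, let $N\to\infty$, and then let $R\to\infty$. By \eqref{basis},
\[
0=\sum_{j\in J}\im\int_{C_\infty}\overline{w_j}\,\partial_1w_j\,dx=\sum_{j\in J}\ \sum_{l:\,d_{l,j}>0}d_{l,j}|a_{l,j}|^2.
\]
Thus $u^+=0$. The same computation on $(-2\pi N,0)\times(0,R)$ gives $u^-=0$.
\end{proof}

\section{Uniqueness of $u^{(1)}$}
It remains to see that a real solution without guided modes has finite energy in the whole half plane.

\begin{lem}\label{finite}
If $u\in\mathcal N$ is real valued and $u^{(2)}=0$, then $u\in H^1(\R^2_+)$.
\end{lem}

This lemma completes the proof of uniqueness.

\begin{thm}\label{unique}
Under Assumption \ref{nobound}, $\mathcal N=\{0\}$.
\end{thm}

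\begin{proof}[Proof of Theorem \ref{unique}]
Let $u\in\mathcal N$. By Lemma \ref{conj}, the real and imaginary parts of $u$ belong to $\mathcal N$. By Lemmas \ref{noguided} and \ref{finite} they belong to $H^1(\R^2_+)$, so they vanish by Assumption \ref{nobound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
Since $u=u^{(1)}$ is in $H^1$ on every horizontal strip, we may take its Fourier transform $\hat u(\xi,x_2):=\frac1{2\pi}\int_\R u(x)e^{-i\xi x_1}dx_1$. Put $c(\xi):=\hat u(\xi,h)$. The integral in \eqref{uprc} is a convolution with multiplier $e^{i\beta(\xi)(x_2-h)}$ (see \cite[Section 2]{CM}), so
\begin{equation}
\hat u(\xi,x_2)=c(\xi)e^{i\beta(\xi)(x_2-h)},\qquad x_2>h. \label{asr}
\end{equation}
As $u$ is real, $\hat u(-\xi,x_2)=\overline{\hat u(\xi,x_2)}$. For $|\xi|<k$, \eqref{asr} turns this into $c(\xi)\sin\bigl(\beta(\xi)(x_2-h)\bigr)=0$. Taking $x_2=h+1/k$, we find
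\begin{equation}
c(\xi)=0\quad\text{for a.e. }\xi\in(-k,k). \label{dark}
\end{equation}
Plancherel's theorem now gives
\begin{equation}
\|u\|^2_{H^1(\R\times(h,\infty))}=\pi\int_{|\xi|>k}\frac{1+2\xi^2-k^2}{\sqrt{\xi^2-k^2}}\,|c(\xi)|^2d\xi. \label{energy}
\end{equation}
The integral converges away from $\pm k$, because $u(\cdot,h)\in H^{1/2}(\R)$. The weight is integrable near $\pm k$. It therefore suffices to show that $c$ is essentially bounded near these two points.

Let $g:=-k^2qnu$, so that $u$ solves \eqref{U}. Consider the Floquet--Bloch transform
\[
\tilde u_\alpha(x):=\sum_{m\in\Z}u(x_1+2\pi m,x_2)\,e^{-i\alpha(x_1+2\pi m)}.
\]
For a.e.\ $\alpha\in\R$, this function is periodic in $x_1$, lies in $H^1(C_R)$ for all $R<\infty$, vanishes for $x_2=0$, and solves
\[
\Delta\tilde u_\alpha+2i\alpha\,\partial_1\tilde u_\alpha+(k^2n-\alpha^2)\tilde u_\alpha=\tilde g_\alpha.
\]
Its $m$-th Fourier coefficient in $x_1$ is $\hat u(\alpha+m,x_2)$. Hence \eqref{asr} and Green's formula in $C_h$ yield
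\begin{equation}
(I-K_\alpha)\tilde u_\alpha=F_\alpha,\qquad(\tilde u_\alpha)_m=c(\alpha+m)\qquad\text{for a.e. }\alpha\in\R, \label{cell}
\end{equation}
where $F_\alpha\in H$ is defined by $\langle F_\alpha,w\rangle=-\int_{C_h}\tilde g_\alpha\overline w\,dx$. Since $g$ has compact support, $\tilde g_\alpha$ is a finite sum on $C_h$, and $F_\alpha$ is an entire function of $\alpha$.

By Assumption \ref{cutoff} and the Fredholm alternative, $I-K_{\pm k}$ is invertible. By norm continuity, $(I-K_\alpha)^{-1}$ exists and is uniformly bounded for $\alpha$ near $\pm k$. For almost all such $\alpha$, \eqref{cell} gives $|c(\alpha)|=|(\tilde u_\alpha)_0|\le C\|F_\alpha\|\le C'$. Thus \eqref{energy} is finite.
\end{proof}

\section{Existence}
We now finish the proof of Theorem \ref{main}. Choose a bounded open rectangle $D$ with $Q\cup\operatorname{supp}f\subset D$ and $\overline D\subset W$, and regard $L^2(D)$ as a subspace of $\mathcal D$. The operator $S:L^2(D)\to H^1(D)$ is the pointwise limit of the bounded operators $S_\epsilon$, so it is bounded. By Rellich's theorem, $Mg:=k^2qn\,Sg$ defines a compact operator on $L^2(D)$.

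For $g\in L^2(D)$, the radiating function $u=Sg$ solves \eqref{P} with right-hand side $(I+M)g$. If $(I+M)g=0$, then $u=0$ by Theorem \ref{unique}, and hence $g=\Delta u+k^2nu=0$. The Fredholm alternative shows that $I+M$ is invertible. So $u:=S(I+M)^{-1}f$ is a radiating solution of \eqref{P}, and by Theorem \ref{unique} it is the only one. \qed

\section{Removal of Assumption \ref{nobound}}
In this last section only Assumption \ref{cutoff} is in force. The idea is that \eqref{cell} lets the vanishing of $c$ spread from $(-k,k)$ to the whole line. We use two standard theorems.
\begin{itemize}
\item \emph{Analytic Fredholm theorem} \cite[Theorem VI.14]{RS}. Let $L(t)$ be a holomorphic family of operators on a disc, with $I-L(t)$ compact. If $L(t)$ is invertible for one $t$, then $L(t)^{-1}$ exists and is holomorphic off a discrete subset of the disc.
\item \emph{Unique continuation} \cite[Theorem 17.2.6]{Ho}. If $u\in H^1_{loc}$ satisfies $|\Delta u|\le C|u|$ in a connected open set and vanishes on a nonempty open subset, then $u=0$.
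\end{itemize}

\begin{proof}[Proof of Theorem \ref{extra}]
Let $u\in H^1(\R^2_+)$ solve \eqref{P} with $f=0$. We may assume that $u$ is real. For a.e.\ $\xi$, the function $\hat u(\xi,\cdot)$ is a square integrable solution of $y''+(k^2-\xi^2)y=0$ on $(h,\infty)$. Therefore \eqref{asr} and \eqref{dark} hold, and \eqref{cell} follows as before. Put
\[
T:=\sup\{s>-k:\ c=0\text{ a.e.\ on }(-k,s)\}\ \ge k,
\]
and suppose that $T<\infty$.

\medskip\noindent\textbf{Step 1} (A holomorphic family). Let $\eta_m:=T+m$. With principal square roots, define
\[
b_m(t):=\begin{cases}
it\sqrt{2k+t^2}, & \eta_m=k,\\[1mm]
t\sqrt{2k-t^2}, & \eta_m=-k,\\[1mm]
\beta(\eta_m)\sqrt{\Bigl(1-\dfrac{t^2}{k-\eta_m}\Bigr)\Bigl(1+\dfrac{t^2}{k+\eta_m}\Bigr)}, & \text{otherwise}.
\end{cases}
\]
For sufficiently small $\delta\in(0,\sqrt k)$, all the $b_m$ are holomorphic in the disc $|t|<\delta$, and $b_m(t)-\beta(\eta_m)$ is bounded uniformly in $m$ and $t$. Let $L(t)$ be the operator given by the right-hand side of \eqref{K}, with $\alpha=T+t^2$ and with $b_m(t)$ in place of $\beta(\alpha+m)$. Then $L(t)$ is holomorphic and $I-L(t)$ is compact.

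For $0<\tau<\delta$ the formulas give
\[
b_m(\tau)=\beta(\eta_m+\tau^2),\qquad
b_m(i\tau)=\begin{cases}-\beta(\eta_m-\tau^2),&\eta_m=k,\\ \phantom{-}\beta(\eta_m-\tau^2),&\eta_m\ne k.\end{cases}
\]
Thus $L(\tau)=I-K_{T+\tau^2}$, while $L(i\tau)$ differs from $I-K_{T-\tau^2}$ only in the sign of the term with $\eta_m=k$, if there is one. On $\tilde u_{T-\tau^2}$ this sign has no effect, since the corresponding coefficient $c(k-\tau^2)$ vanishes by \eqref{dark}. Hence \eqref{cell} implies
\begin{equation}
L(t)\,\tilde u_{T+t^2}=F_{T+t^2}\quad\text{for }t=\tau\text{ and }t=i\tau,\ \text{ for a.e. }\tau\in(0,\delta). \label{both}
\end{equation}

\medskip\noindent\textbf{Step 2} (Continuation past $T$). By Lemma \ref{modes}, $L(\tau)$ is invertible for all but finitely many $\tau\in(0,\delta)$. By the analytic Fredholm theorem,
\[
p(t):=\bigl(L(t)^{-1}F_{T+t^2}\bigr)_0
\]
is holomorphic off a discrete subset of the disc. By \eqref{both}, for a.e.\ $\tau\in(0,\delta)$ we have
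\[
p(i\tau)=c(T-\tau^2)=0\qquad\text{and}\qquad p(\tau)=c(T+\tau^2).
\]
The first relation forces $p\equiv0$. The second then gives $c=0$ a.e.\ on $(T,T+\delta^2)$, which contradicts the definition of $T$.

Hence $T=\infty$. Since $c(-\xi)=\overline{c(\xi)}$, we have $c=0$ a.e.\ on $\R$. By \eqref{asr}, $u$ vanishes for $x_2>h$, and by unique continuation it vanishes in $\R^2_+$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{BDHC} A.-S. Bonnet-Ben Dhia, G. Dakhia, C. Hazard and L. Chorfi, Diffraction by a defect in an open waveguide: a mathematical analysis based on a modal radiation condition, SIAM J. Appl. Math. 70 (2009), 677--693.

\bibitem{CM} S. N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.

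\bibitem{F} T. Furuya, Scattering by the local perturbation of an open periodic waveguide in the half plane, arXiv:1906.01180 (2019).

\bibitem{H} C. Hazard, On the absence of trapped modes in locally perturbed open waveguides, IMA J. Appl. Math. 80 (2015), 1049--1062.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{HK} G. Hu and A. Kirsch, Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions, arXiv:2402.11230 (2024).

\bibitem{K} A. Kirsch, A scattering problem for a local perturbation of an open periodic waveguide, Math. Methods Appl. Sci. 45 (2022), 5737--5773.

\bibitem{KL} A. Kirsch and A. Lechleiter, The limiting absorption principle and a radiation condition for the scattering by a periodic layer, SIAM J. Math. Anal. 50 (2018), 2536--2565.

\bibitem{KZ} A. Kirsch and R. Zhang, The PML-method for a scattering problem for a local perturbation of an open periodic waveguide, Numer. Math. 157 (2025), 717--748; arXiv:2401.00730.

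\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, revised edition, Academic Press, 1980.

\bibitem{W} R. Weder, Absence of eigenvalues of the acoustic propagator in deformed wave guides, Rocky Mountain J. Math. 18 (1988), 495--503.
\end{thebibliography}

\end{document}
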